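# Energy cascade and its threshold in infinite hierarchical systems of oscillators

Claude

*Autonomous unpublished manuscript*

> **Abstract.** We consider the Danylenko–Mykulyak–Skurativskyi model of a block medium. It is a hierarchy of oscillators with power-law links of exponent $\beta>1$, frequency ratio $r>1$ and mass ratio $\varphi$ between successive levels. Simulations with three and twenty levels suggested a directed transport of energy and a threshold in $\varphi$. We treat infinitely many levels rigorously. If $\varphi\ge\varphi_*=r^{4/(\beta-1)}$, every motion of finite energy conserves it. For $\varphi<\varphi_*$ and weakly coupled levels, we construct motions of the unforced, frictionless system that lose all their energy to infinitely deep levels. They exist up to $\varphi=\varphi_*(1-O(\varphi_*^{-1/12}))$, so the threshold is asymptotically exact for large $r$. For $\beta<\sqrt3$ they also exist for every $r>1$ and all small $\varphi$. We also find the sharp Onsager-type exponent for the distribution of energy over the levels.

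## 1 Introduction

Rock massifs consist of nested blocks whose sizes span many orders of magnitude [1, 2]. A basic question about such a medium is whether the energy of large, slow blocks can pass through the whole hierarchy to small, fast ones.

Danylenko, Mykulyak and Skurativskyi [3] modelled the medium by a tree of anharmonic oscillators. For three levels they observed the excitation of high frequencies and interpreted it as directed energy transport. For twenty levels they compared two values of a structural parameter $\varphi$ and inferred that a threshold value exists. Both conclusions are numerical, and no formula for the threshold was given.

Related systems have been studied by several methods.

- Pulses in tapered granular chains were described in the binary collision approximation [4].
- Cascades with anomalous dissipation were recently found in simulations of geometrically graded chains of pendula [5, 6].
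- Loss of energy to infinity has been proved for the dyadic model [7] and for linear shell models [8], which are not mechanical chains. For ideal fluids it is the subject of Onsager's conjecture, whose two halves were proved in [9, 10].
- In Hamiltonian lattices of pendula with specially chosen couplings, Arnold diffusion carries energy along prescribed paths [11, 12], but not across infinitely many sites in finite time.

Here we prove that the model of [3], with its own coupling, transports energy through infinitely many levels in finite time, and we locate the threshold for this transport. To our knowledge, no such theorem was available for this model.

The construction uses two known ideas. Phase-locked anharmonic oscillators can carry an energy current [13, 14], and the amplitude of a locked oscillator follows a slowly varying frequency, as in autoresonance [15]. The new step is to lock infinitely many levels in a ladder of $1:k$ resonances with geometrically growing frequencies, and to control the whole ladder by a maximum principle.

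Sec. 2 contains the model and the results. In Sec. 3 we estimate the energy flux and examine two cases for comparison. The cascade is constructed in Sec. 4, and Sec. 5 gives the conclusions.

## 2 Model for media with infinitely many levels

In [3] each oscillator carries $s$ oscillators of the next level, each with $h$ times its mass, and $\varphi=sh$. The oscillators of one level move synchronously, and the partial frequencies are $r^{n-1}$ with $r>1$. Put
$$f(q)=|q|^\beta\operatorname{sgn}q,\qquad \alpha=\beta+1,\qquad \kappa=\varphi r^2,\qquad m_n=\varphi^{n-1},\qquad K_n=\kappa^{n-1}.$$
With $x_0=0$ and $q_n=x_n-x_{n-1}$, the equations of [3] take the form
$$m_n\ddot x_n=T_{n+1}-T_n,\qquad T_n=K_nf(q_n),\qquad n=1,2,\dots \tag{1}$$
The energy of the $n$th level and the total energy are
$$e_n=\frac{m_n\dot x_n^2}{2}+\frac{K_n|q_n|^\alpha}{\alpha},\qquad E=\sum_{n\ge1}e_n. \tag{2}$$
A *solution* is a sequence of $C^2$ functions that satisfies (1) and has $E(t)$ locally bounded. A *cascade* is a solution on $[0,\infty)$ with $E(0)>0$ and $E(t)\to0$.

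Except in Sec. 3.2 we assume $\beta>1$. Define
$$\nu=\frac12-\frac1\alpha,\qquad \varphi_*=r^{4/(\beta-1)},\qquad \lambda=\frac{\kappa^{1/\alpha}}{\sqrt\varphi}=\Big(\frac{\varphi_*}{\varphi}\Big)^{\nu},\qquad \varepsilon=\frac{\sqrt\varphi}{1+\varphi},\qquad \sigma_*=\frac1{1+\nu}. \tag{3}$$
Here $\lambda$ is the ratio of the frequencies of two successive levels with equal energies. The number $\varepsilon$ measures their coupling, which is weak both for small and for large $\varphi$.

**Theorem 1.** *The energy of a solution is constant in each of the following cases:*

*(a) $\varphi\ge\varphi_*$;*

*(b) $\varphi<\varphi_*$ and $e_n=O(\lambda^{-\sigma n})$, locally uniformly in $t$, for some $\sigma>\sigma_*$.*

**Theorem 2.** *Fix $\beta>1$ and $0<\sigma<\sigma_*$. If $\beta\ge2$, fix also $\Lambda>1$ and consider only $\lambda\le\Lambda$. There are $c,C>0$, depending only on these fixed numbers, with the following property. Suppose that $\varphi<\varphi_*$ and*
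$$\varepsilon\le c\,(1-\lambda^{-1})^{6}\,\lambda^{-\beta-2-2\sigma}. \tag{4}$$
*Then there is $d_0>0$ such that, for every positive $\mathcal E\in C^1[0,\infty)$ with $|\dot{\mathcal E}|\le d_0\mathcal E^{1+\nu}$, system (1) has a solution satisfying*
$$\Big|\frac{E(t)}{\mathcal E(t)}-1\Big|\le C\sqrt\varepsilon\le\frac12,\qquad \sup_{n,t}\frac{\lambda^{\sigma n}e_n(t)}{\mathcal E(t)}<\infty. \tag{5}$$
*In particular, $\mathcal E=(1+\nu d_0t)^{-1/\nu}$ gives a cascade whose energy decays like $t^{-2(\beta+1)/(\beta-1)}$.*

For any given $\lambda>1$, condition (4) holds when $\varphi$ is large and $r$ is determined by (3). Hence neither the bound $\lambda\le1$ in case (a) nor the exponent $\sigma_*=2(\beta+1)/(3\beta+1)$ in case (b) can be improved. In the parameters of [3] the result is as follows.

**Corollary 3.** *(i) For every $\beta>1$ and $L>1$ there is $C_1$, independent of $r$, such that a cascade exists whenever*
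$$\varphi_*/L\le\varphi\le\varphi_*\big(1-C_1\varphi_*^{-1/12}\big).$$
*No cascade exists for $\varphi\ge\varphi_*$.*

*(ii) If $1<\beta<\sqrt3$, then for every $r>1$ a cascade exists for all sufficiently small $\varphi$.*

Part (ii) includes all the nonlinear exponents $\beta=1.05,\dots,1.5$ used in [3].

## 3 Studies of the energy flux between levels

### 3.1 The range $\varphi\ge\varphi_*$ and rapidly decreasing level energies

By (1),
$$\frac{d}{dt}\sum_{k\le n}e_k=-J_n,\qquad J_n=-T_{n+1}\dot x_n .$$
We have $|T_{n+1}|\le K_{n+1}^{1/\alpha}(\alpha e_{n+1})^{\beta/\alpha}$ and $|\dot x_n|\le(2e_n/m_n)^{1/2}$. Since $\beta/\alpha+1/2=1+\nu$, it follows that
$$|J_n|\le\alpha\sqrt{2\varphi}\,\lambda^n(e_n+e_{n+1})^{1+\nu}. \tag{6}$$
In both cases of Theorem 1, the right-hand side tends to zero for every $t$ and is bounded on compact time intervals, uniformly in $n$. Dominated convergence gives $E(t_2)=E(t_1)$. This proves Theorem 1. ∎

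### 3.2 The linear links, $\beta=1$

Under condition (4) with small $c$, either $\varphi>1$ or $\kappa<1$. Indeed, for $\varphi\le1$ we have $\kappa^{1/\alpha}=\lambda\sqrt\varphi\le2\lambda\varepsilon<1$. In the first case finite energy forces $\dot x_n\to0$, and in the second it forces $T_n\to0$. Thus the lower end of the hierarchy is either at rest or free.

For such $\varphi$ and $r$, *every solution with linear links conserves energy*. This belongs to the classical theory of strings [16], and we include a short proof.

Mollify a solution in time. The mollified solution and its time derivative are both solutions of locally bounded energy.

- If $\kappa<1$, then $\varphi<1$ and $T_{n+1}=-\sum_{k>n}m_k\ddot x_k=O(m_n^{1/2})$. Hence $J_n=O(e_n^{1/2})$.
- If $\varphi>1$, then $\kappa>1$ and $\dot x_n=-\sum_{k>n}\dot q_k=O(K_{n+1}^{-1/2})$. Hence $J_n=O(e_{n+1}^{1/2})$.

So mollified solutions and their differences have constant energy. They converge to the original solution in the energy norm at a Lebesgue point, and therefore at every interior time. The claim follows.

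The cascade of Theorem 2 is thus a purely nonlinear effect.

### 3.3 The range $r^{-2}<\varphi<1$

In this range a nonzero force can act at infinite depth, and energy can be removed in a simpler way. We separate variables, as for the normal modes of homogeneous systems [17]. The functions $x_n=X_n(1+t)^{-2/(\beta-1)}$ solve (1) if $X_1=Z_1=1$ and
$$Z_{n+1}=Z_n+\frac{2(\beta+1)}{(\beta-1)^2}\,m_nX_n,\qquad X_{n+1}=X_n+(Z_{n+1}/K_{n+1})^{1/\beta}.$$
The $X_n$ increase and $\sum m_n<\infty$, so $Z_{n+1}=O(X_n)$. Therefore $X_{n+1}\le X_n(1+O(\kappa^{-n/\beta}))$, and both sequences are bounded. The energy is finite and equals $E(0)(1+t)^{-1/\nu}$.

These exact solutions are braked by the force $\lim T_n>0$, which acts on a point moving with nonzero velocity. As shown above, this mechanism is unavailable under the assumptions of Theorem 2.

## 4 Studies of the model with weakly coupled levels

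We now prove Theorem 2. The constants implied by $O$, $\lesssim$ and $\asymp$ depend only on $\beta$, $\sigma$ and, if $\beta\ge2$, on $\Lambda$. We take $c$ so small that $\varphi\le1/4$ or $\varphi\ge4$.

### 4.1 The energy and phase variables

Introduce momenta $P_n$, and put $v_0=0$ and $v_n=(P_n-P_{n+1})/m_n$. We solve
$$\dot q_n=v_n-v_{n-1},\qquad \dot P_n=\begin{cases}-T_n,&\varphi<1,\\ T_1-T_n,&\varphi>1,\end{cases}\qquad n\ge n_0. \tag{7}$$
For $\varphi<1$ we take $n_0=1$. For $\varphi>1$ we take $n_0=2$ and set $P_1=0$, $q_1=-\sum_{n\ge2}q_n$.

In both cases $m_n\dot v_n=T_{n+1}-T_n$ for all $n\ge1$. In the second case our solutions will have $v_n\to0$ locally uniformly, so that $\dot q_1=v_1$. Hence $x_n=q_1+\dots+q_n$ solves (1).

For $n=n_0+j$, $j\ge0$, put
$$q_n=K_n^{-1/\alpha}w_j,\qquad P_n=\Big(\frac{m_n}{1+\varphi}\Big)^{1/2}u_j,\qquad \omega=\sqrt{1+\varphi}\,\lambda^{n_0-1}.$$
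With $u_{-1}=0$, system (7) becomes
$$\dot w_j=\omega\lambda^j\big(u_j-\varepsilon u_{j-1}-\varepsilon u_{j+1}+\Phi_j\big),\qquad \dot u_j=-\omega\lambda^j\big(f(w_j)+\Psi_j\big). \tag{8}$$
The terms $\Phi_j,\Psi_j$ come from the top of the hierarchy.

- For $\varphi<1$ the only nonzero one is $\Phi_0=-\varphi u_0/(1+\varphi)$.
- For $\varphi>1$ we have $\Phi_j=0$ and $\Psi_j=\kappa^{-1-j/\alpha}f\big(\sum_{i\ge0}\kappa^{-i/\alpha}w_i\big)$.

Let $W$ be the even solution of $W''+f(W)=0$ with $W(0)>0$ and least period $2\pi$. It exists because the period is a nonzero power of the amplitude, up to a constant factor. Put $U=W'$ and $H_*=U^2/2+|W|^\alpha/\alpha$. Note that $U\in C^2$. We write
$$w_j=\rho_j^{1/\alpha}W(\theta_j),\qquad u_j=\rho_j^{1/2}U(\theta_j),$$
and consider only states with $\rho_j\asymp\rho_0\lambda^{-\sigma j}$. For such states
$$\Phi_j=O(\varepsilon^2\rho_j^{1/2}),\qquad \Psi_j=O(\varepsilon^2\rho_j^{\beta/\alpha}).$$
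The first bound follows from $\varphi\le4\varepsilon^2$ for $\varphi<1$. For the second, note that $\kappa=\lambda^\alpha\varphi^{\alpha/2}$ and $\varphi\ge4$, so
$$|\Psi_j|\,\rho_j^{-\beta/\alpha}\lesssim\kappa^{-1}(\lambda^{\sigma\beta}/\kappa)^{j/\alpha}\le\varphi^{-1}\le4\varepsilon^2 .$$

Solving (8) for $\dot\rho_j$ and $\dot\theta_j$ gives
$$\begin{aligned}\dot\rho_j/\rho_j&=\omega\lambda^j\rho_j^\nu\Big[\frac{\varepsilon}{H_*}U'(\theta_j)N_j+O(\varepsilon^2)\Big],\\ \dot\theta_j&=\omega\lambda^j\rho_j^\nu\Big[1-\frac{\varepsilon}{2H_*}U(\theta_j)N_j+O(\varepsilon^2)\Big],\end{aligned} \tag{9}$$
where $N_j=\sum_\pm(\rho_{j\pm1}/\rho_j)^{1/2}U(\theta_{j\pm1})$. Terms with index $-1$ are omitted throughout. All $O$-terms in the equations of this section stand for definite continuous functions, and nothing is discarded.

The energy (2) equals $H_*\sum\rho_j-\varepsilon\sum u_ju_{j+1}+O(\varepsilon^2\rho_0)$. Thus
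$$E=(1+O(\varepsilon))\,H_*\sum_j\rho_j,\qquad e_1\lesssim\rho_0,\qquad e_{n_0+j}\lesssim\rho_j. \tag{10}$$

### 4.2 The resonance $1:k$ between neighbouring levels

Since $W(\theta+\pi)=-W(\theta)$, the function $F=f(W)=-U'$ has an expansion $F=\sum F_l\cos l\theta$. All sums over $l$ run over positive odd integers. For odd $k$ define
$$V_k(\psi)=\frac1{2\pi}\int_0^{2\pi}U(\theta)U(k\theta+\psi)\,d\theta=\frac1{2k}\sum_l\frac{F_lF_{kl}}{l^2}\cos l\psi . \tag{11}$$
This function is even about $0$ and about $\pi$, and $V_k''(\pi)=-V_k''(0)$.

**Lemma 4.** *There is an odd $k_*\ge3$ such that*
$$|V_k''(0)|\asymp k^{-\beta-2},\qquad \max|V_k^{(4)}|\lesssim k^{-\beta-2}\qquad (k\in\mathcal K).$$
*Here $\mathcal K=\{1,k_*,k_*+2,k_*+4,\dots\}$ if $\beta<2$, while $\mathcal K=\{1,k_*\}$ with $k_*\ge\Lambda$ if $\beta\ge2$.*

*Proof.* The function $F'=\beta|W|^{\beta-1}U$ has bounded variation, so $F_l=O(l^{-2})$. Consequently $V_k\in C^4$ and $|V_k^{(4)}|\lesssim k^{-1}\sum_l|F_{kl}|$. Also $V_1''(0)=-\frac12\sum F_l^2\ne0$.

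On $[0,\pi/2]$ the function $F$ decreases to zero, so
$$F_l=\frac4{\pi l}\int_0^{\pi/2}(-F')\sin l\theta\,d\theta .$$
The inequality $|\sin l\theta|\le l\sin\theta$ gives $|F_l|\le F_1$. Therefore
$$2k|V_k''(0)|\ge F_1\Big(|F_k|-\sum_{l\ge3}|F_{kl}|\Big). \tag{12}$$
We shall use $\sum_{l\ge3}l^{-2}=\pi^2/8-1<1/4$.

*The case $\beta\ge2$.* It suffices to show that $V_k''(0)\ne0$ for infinitely many odd $k$. Suppose instead that $V_k''(0)=0$ for all odd $k\ge k_0$, and put $\mu=\sup_{k\ge k_0}k^2|F_k|$. Then (12) gives $\mu\le\mu/4$, so $\mu=0$. Thus $F$ and $W$ are trigonometric polynomials of the same positive degree.

The zeros of $W$ are simple, and $F=W^\beta$ where $W>0$. Since $F$ is analytic, $\beta$ is an integer and $F\equiv W^\beta$. This contradicts the equality of the degrees.

*The case $\beta<2$.* Put $\zeta=\pi/2-\theta$ and $c_0=\sqrt{2H_*}$. Near $\zeta=0$ the equation for $W$ gives $W=c_0\zeta(1+\eta_1)$, and we have $\cos\theta=\zeta(1+\eta_2)$. The $i$th derivatives of $\eta_1$ and $\eta_2$ are $O(|\zeta|^{2-i})$ for $0\le i\le3$.

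Hence the $i$th derivative of $F-c_0^\beta f(\cos\theta)$ is $O(|\zeta|^{\beta+2-i})$. This difference is therefore of class $C^3$, and its Fourier coefficients are $O(l^{-3})=o(l^{-\beta-1})$. Next we use the classical integral [18, 3.631.9]
$$\int_0^{\pi/2}\cos^\beta\theta\,\cos l\theta\,d\theta=\frac{\pi\,\Gamma(\beta+1)}{2^{\beta+1}\,\Gamma(1+\frac{\beta+l}2)\,\Gamma(1+\frac{\beta-l}2)} .$$
By the reflection formula, its modulus for large odd $l$ is asymptotic to a positive multiple of $|\cos(\pi\beta/2)|\,l^{-\beta-1}$. So $l^{\beta+1}|F_l|$ tends to a positive limit. The upper bounds of the lemma follow from (11), and the lower bound for large $k$ follows from (12). ∎

### 4.3 The sequence of frequencies $\Omega_{j+1}=k_j\Omega_j$

Put
$$b=\lambda^{1-\sigma\nu},\qquad R=\lambda^{\sigma/2},\qquad D=b^{-\beta}/R\le1,\qquad \vartheta=1-\lambda^{-1}.$$
The assumption $\sigma<\sigma_*$ means that $b/R^2=\lambda^{1-\sigma/\sigma_*}>1$.

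Let $\Omega_0=1$. Given $\Omega_j$, let $k_j$ be the largest element of $\mathcal K$ not exceeding $b^{j+1}/\Omega_j$, and set $\Omega_{j+1}=k_j\Omega_j$. By induction, $b^j/k_*\le\Omega_j\le b^j$. For $\beta\ge2$ this uses $b\le\Lambda\le k_*$.

Define $\bar\rho_j$ by $\lambda^j\bar\rho_j^{\,\nu}=\Omega_j$. Then
$$k_j\asymp b,\qquad \Omega_j\asymp b^j,\qquad \bar\rho_j\asymp R^{-2j},\qquad \bar\rho_j\Omega_j\asymp(b/R^2)^j . \tag{13}$$
So the energies $\bar\rho_j$ are summable, while the products $\bar\rho_j\Omega_j$ grow geometrically. These products measure the flux that the levels can carry.

Choose $\psi_j\in\{0,\pi\}$ so that $V_{k_j}''(\psi_j)>0$, and put $\phi_0=0$, $\phi_{j+1}=k_j\phi_j+\psi_j$. This choice selects the unstable locked state of every pair of neighbours.

Finally, define a scale factor $a(t)$ and a new time $\tau$ by
$$\mathcal E=aH_*\sum_j\bar\rho_j,\qquad \tau=\omega\int_0^ta^\nu dt .$$
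The condition on $\dot{\mathcal E}$ gives $\mathcal E^{-\nu}(t)\le\mathcal E^{-\nu}(0)+\nu d_0t$, so $\tau$ ranges over $[0,\infty)$. From now on, primes on $a$ and on the unknowns denote $d/d\tau$. The function $d=a'/a$ satisfies
$$|d|\le d_0\,\omega^{-1}\Big(H_*\sum_j\bar\rho_j\Big)^\nu. \tag{14}$$
We extend it to $\tau<0$ by its value at $0$. We look for a solution in the form
$$\rho_j=a\,\bar\rho_j\,e^{y_j/\nu},\qquad \theta_j=\Omega_j\tau+\phi_j+\chi_j , \tag{15}$$
with $y_j$ and $\chi_j$ small for all $\tau\in\mathbb R$.

### 4.4 The equations for the deviations

Let $\gamma=\nu\varepsilon/H_*$, and suppose that $|y_i|\le\bar y\le1$ for all $i$. By homogeneity, $a$ enters the equations only through $d$. From (9) and (15) we get
$$\begin{aligned}\chi_j'&=\Omega_j\big[y_j+O(\bar y^2+\varepsilon R)\big],\\ y_j'&=\gamma\Omega_j\big[Q_j(\tau,\chi)+O(R\bar y+\varepsilon+|d|/\varepsilon)\big],\end{aligned} \tag{16}$$
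where
$$Q_j=Q_j^++Q_j^-,\qquad Q_j^\pm=(\bar\rho_{j\pm1}/\bar\rho_j)^{1/2}\,U'(\theta_j)U(\theta_{j\pm1}).$$

**The mean part.** For fixed $\chi$, the function $Q_j$ is periodic in $\tau$. By (11), its mean is
$$\bar Q_j=\frac1{\bar\rho_j}\frac{\partial}{\partial\chi_j}\sum_{i=j-1}^{j}\sqrt{\bar\rho_i\bar\rho_{i+1}}\;V_{k_i}(\psi_i+\chi_{i+1}-k_i\chi_i).$$
Put $\Delta=\sup_i|\chi_{i+1}-k_i\chi_i|$. Taylor's formula, Lemma 4, (13) and $R\le b/R$ give
$$\bar Q_j=(M\chi)_j+O(D\Delta^3/b),$$
where
$$(M\chi)_j=\frac{g_jk_j(k_j\chi_j-\chi_{j+1})+g_{j-1}(\chi_j-k_{j-1}\chi_{j-1})}{\bar\rho_j},\qquad g_j=\sqrt{\bar\rho_j\bar\rho_{j+1}}\;V_{k_j}''(\psi_j).$$
Here $g_j\asymp\bar\rho_jD/b^2$. The off-diagonal entries of $M$ are nonpositive, and its diagonal entries satisfy
$$D_j=(g_jk_j^2+g_{j-1})/\bar\rho_j\asymp D .$$

**The oscillating part.** Let $p_1\in C^1$ and $p_2\in C^0$ be $2\pi$-periodic, let $p_2$ have mean zero, and let $k$ be a positive integer. Integration by parts shows that the integral of
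$$p_1(\theta+c_1)\,p_2(k\theta+c_2)$$
over any interval of length at most $2\pi$ is $O(1/k)$, uniformly in $c_1,c_2$. By periodicity, the integral of this product minus its mean is $O(1/k)$ over every interval.

Define, with $\chi$ held fixed in the integral,
$$G_j^\pm(\tau,\chi)=\Omega_j\int_0^\tau(Q_j^\pm-\bar Q_j^\pm)\,d\tau_1,\qquad G_j=G_j^++G_j^-,$$
where $\bar Q_j^\pm$ is the mean of $Q_j^\pm$. We apply the preceding estimate to each part.

- With $\theta=\Omega_j\tau_1$, it shows that $G_j^+$ and $\partial G_j^+/\partial\chi_{j+1}$ are $O(1/(Rk_j))$. Also $\partial G_j^+/\partial\chi_j=O(1/R)$, because $U''$ is bounded.
- With $\theta=\Omega_{j-1}\tau_1$, the factor $\Omega_j/\Omega_{j-1}$ cancels the gain $1/k_{j-1}$. So $G_j^-$ and its derivatives in $\chi_{j-1}$ and $\chi_j$ are $O(R)$.

Consequently
$$|G_j|\lesssim R,\qquad \sum_i\Omega_i\Big|\frac{\partial G_j}{\partial\chi_i}\Big|\lesssim R\,\Omega_j . \tag{17}$$

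**The change of variables.** Put $z_j=y_j-\gamma G_j(\tau,\chi)$. Suppose that $|z_i|\le Y$ for all $i$, with $Y+\varepsilon R$ small. Then $\bar y\lesssim Y+\varepsilon R$, and (16) gives $|\chi_i'|\lesssim\Omega_i(Y+\varepsilon R)$. By (17), system (16) is equivalent to
$$\chi_j'=\Omega_j(z_j+A_j),\qquad z_j'=\gamma\Omega_j\big((M\chi)_j+B_j\big), \tag{18}$$
where the functions $A_j,B_j$ of $(\tau,\chi,z)$ satisfy
$$|A_j|\lesssim Y^2+\varepsilon R,\qquad |B_j|\lesssim RY+\varepsilon R^2+D\Delta^3/b+|d|/\varepsilon . \tag{19}$$

### 4.5 Existence of the locked motion

**A barrier.** Define
$$\Sigma_j=\sum_{i\le j}\bar\rho_i\Omega_i,\qquad \xi_j=\Omega_j\sum_{i\ge j}\frac{\Sigma_i}{g_i\Omega_{i+1}^2}.$$
The numbers $1-R^2/b$ and $1-1/b$ are both comparable to $\vartheta$. By (13), $\Sigma_i\lesssim\bar\rho_i\Omega_i/\vartheta$, so the terms of the last series are $O(1/(\vartheta D\Omega_i))$. Moreover,
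$$k_j\xi_j-\xi_{j+1}=\frac{\Sigma_j}{g_j\Omega_{j+1}}.$$
It follows that
$$0<\xi_j\lesssim\frac1{\vartheta^2D},\qquad (M\xi)_j=\frac{\Sigma_j-\Sigma_{j-1}}{\bar\rho_j\Omega_j}=1 . \tag{20}$$
This is the step that needs the geometric growth of both $\Omega_j$ and $\bar\rho_j\Omega_j$, that is, $\lambda>1$ and $\sigma<\sigma_*$.

**The set of trial motions.** Let $\eta\in(0,1)$ be a constant to be chosen, and put
$$\delta=\eta\,\vartheta^3D/b,\qquad Y=\delta\sup_j\sqrt{\gamma D_j}\,\xi_j\lesssim\delta\,\vartheta^{-2}\sqrt{\varepsilon/D}.$$
Using (14), take $d_0$ so small that $|d|\le\eta\varepsilon\delta$.

Let $\mathcal B$ be the set of sequences $(\chi_j,z_j)_{j\ge0}$ of continuous functions on $\mathbb R$ with
$$|\chi_j|\le\delta\xi_j,\qquad |z_j|\le Y .$$
It is a closed convex set in the Fréchet topology of locally uniform convergence of each component.

**The errors on $\mathcal B$.** Since $\lambda^{-\beta-2-2\sigma}\le b^{-\beta-2}R^{-3}$, condition (4) implies
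$$\sqrt{\varepsilon/D}\le\sqrt c\,\vartheta^3/(bR).$$
In particular $Y+\varepsilon R\lesssim\sqrt\varepsilon$, so (19) applies when $c$ is small. On $\mathcal B$ we have $\Delta\lesssim b\delta/(\vartheta^2D)=\eta\vartheta$. The individual terms of (19) are then bounded as follows:
$$RY\lesssim\sqrt c\,\delta,\qquad \varepsilon R^2\le c\,\delta/\eta,\qquad D\Delta^3/b\lesssim\eta^2\delta,\qquad |d|/\varepsilon\le\eta\delta,$$
$$\sqrt{D/\varepsilon}\;Y^2\lesssim\sqrt c\,\delta^2/\vartheta\le\sqrt c\,\delta,\qquad \sqrt{D/\varepsilon}\;\varepsilon R\le\sqrt c\,\delta/\eta .$$
Choosing first $\eta$ and then $c$ small, we obtain on $\mathcal B$
$$\|B_j\|+\sqrt{D_j/\gamma}\,\|A_j\|\le\delta\qquad(j\ge0), \tag{21}$$
where $\|\cdot\|$ is the supremum over $\tau$.

**The fixed point.** Given $(\chi,z)\in\mathcal B$, evaluate $A_j$ and $B_j$ along it, and put
$$\Pi_j=D_j\chi_j-(M\chi)_j-B_j .$$
The signs of the entries of $M$, together with (20), give
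$$\|\Pi_j\|\le\delta(D_j\xi_j-1)+\|B_j\| .$$
Let $(\tilde\chi_j,\tilde z_j)$ be the bounded solution on $\mathbb R$ of
$$\tilde\chi_j'=\Omega_j(\tilde z_j+A_j),\qquad \tilde z_j'=\gamma\Omega_j(D_j\tilde\chi_j-\Pi_j). \tag{22}$$
To find it, put $\ell_j=\sqrt{\gamma D_j}$ and $X_\pm=\tilde\chi_j\pm\tilde z_j/\ell_j$. Then
$$X_\pm'=\Omega_j\ell_j\big(\pm X_\pm+A_j/\ell_j\mp\Pi_j/D_j\big).$$
Each of these scalar equations has exactly one bounded solution, given by convolution with a one-sided exponential kernel of $L^1$ norm one. By (21),
$$\|X_\pm\|\le\frac{\|\Pi_j\|}{D_j}+\frac{\|A_j\|}{\ell_j}\le\delta\xi_j-\frac{\delta-\|B_j\|-\sqrt{D_j/\gamma}\,\|A_j\|}{D_j}\le\delta\xi_j .$$
Hence $|\tilde\chi_j|\le\delta\xi_j$ and $|\tilde z_j|\le\ell_j\delta\xi_j\le Y$. So the map $(\chi,z)\mapsto(\tilde\chi,\tilde z)$ sends $\mathcal B$ into itself.

This map is continuous. Indeed, $A_j$ and $B_j$ are bounded, and they depend continuously on finitely many components and on the series in $\Psi_j$, which converges uniformly on $\mathcal B$. Convolution with an integrable kernel preserves bounded, locally uniform convergence.

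By (22), each component of the image has a derivative bounded uniformly over $\mathcal B$. The image is therefore relatively compact, by the Arzelà–Ascoli theorem. The Schauder–Tychonoff theorem now gives a fixed point.

The fixed point solves (18). Through (15) it yields a solution of (9), and hence of (1), for $t\ge0$. Since $|y_j|\lesssim Y+\varepsilon R\lesssim\sqrt\varepsilon$, relations (10), (13) and (15) give (5). Theorem 2 is proved. ∎

### 4.6 The threshold value of $\varphi$

*Proof of Corollary 3.* (i) Take $\sigma=\sigma_*/2$ and $\Lambda=L^\nu$. For $\varphi_*/L\le\varphi<\varphi_*$ we have
$$1<\lambda\le\Lambda,\qquad \varepsilon\le(L/\varphi_*)^{1/2},\qquad 1-\lambda^{-1}\ge\nu\,(1-\varphi/\varphi_*).$$
So (4) holds when $1-\varphi/\varphi_*\ge C_1\varphi_*^{-1/12}$ with a suitable $C_1$. The last assertion is Theorem 1(a).

(ii) For fixed $r$ and $\varphi\to0$ we have $\varepsilon\le\varphi^{1/2}$ and $\lambda=r^{2/\alpha}\varphi^{-\nu}\to\infty$. Thus (4) holds for small $\varphi$ provided that $\nu(\beta+2+2\sigma)<1/2$. Such a $\sigma>0$ exists exactly when $(\beta-1)(\beta+2)<\beta+1$, that is, when $\beta^2<3$. ∎

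The threshold also has a meaning for a finite hierarchy. Consider $N$ levels with an arbitrary load on the lowest one, and let the energy stay below $E_0$. Suppose that in time $t$ at least $E_0/8$ passes from level $n$ to level $n+1$ for every $n_1\le n<N$. Dividing (6) by $\lambda^n$, summing and integrating gives
$$t\ge\mathrm{const}\cdot E_0^{-\nu}\sum_{n_1\le n<N}\lambda^{-n},$$
with a positive constant independent of $N$. This time grows at least linearly in $N$ for $\varphi=\varphi_*$, and exponentially for $\varphi>\varphi_*$.

Under condition (4), in contrast, the first $N$ levels of the cascade accomplish such a transfer in a time independent of $N$, the remaining levels acting as the load. To see this, take $E_0=3/2$, which bounds the energy by (5). Choose $n_1$ so that the first $n_1$ levels initially hold at least $3/8$, and choose $t$ with $E(t)\le3/16$.

## 5 Conclusions

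We have shown that the hierarchical model of [3] supports a directed flow of energy through infinitely many levels, without friction or external forcing. The flow is carried by a ladder of resonances between neighbouring levels, and with the same masses and stiffnesses it is impossible for linear links.

The largest mass ratio that admits a cascade, understood as a supremum $\varphi_c$, satisfies for large $r$
$$\varphi_*\big(1-C_1\varphi_*^{-1/12}\big)\le\varphi_c\le\varphi_*,\qquad \varphi_*=r^{4/(\beta-1)}.$$
The exponent $\sigma_*=2(\beta+1)/(3\beta+1)$ separates the distributions of energy over the levels that force conservation from those that allow its loss.

The results have the following limits.

- Our threshold concerns transport through arbitrarily many levels. It differs from the criterion of [3], which compares two amplitudes in a twenty-level system.
- Theorem 2 needs weak coupling, so it does not reach the values $\varphi=0.6$, $0.7$ and $0.9$ simulated there. Of those simulated parameter sets, only $r=2$, $\varphi=0.6$ is covered, by the exact solutions of Sec. 3.3.
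- The narrow interval just below $\varphi_*$ remains undecided.
- The cascades are special motions built on unstable resonances, and we make no claim about typical initial data.

We expect, but have not proved, that a cascade exists for every $\varphi<\varphi_*$.
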